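# Large deviation control without ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal probability that an additive functional of a controlled Markov process, such as the logarithm of an investor's wealth, misses its target over a long horizon. We prove that this probability has an exponential rate for every initial state, every Lipschitz functional of the path and all but countably many target levels. The hypotheses are a moment bound and a uniform integrability condition of Lyapunov type. No irreducibility, continuity or convexity is assumed, the control may act on the state, and an opponent may be present. In this generality the duality with ergodic risk-sensitive control fails, even when the risk-sensitive value is smooth and convex. In its place, we characterize the limit as the least function obeying the lower bounds supplied by stopped risk-sensitive problems. When the risk-sensitive value does not depend on the initial state, this yields the duality for all convex targets, without convexity or differentiability of that value. The results apply to controlled diffusions with irreversible changes of regime.

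## 1. Introduction

An investor who fears poor performance in the long run may choose her strategy $h$ so as to minimize
$$
P\Big(\frac1T\log\frac{V_T(h)}{S^0_T}\le\kappa\Big), \tag{1.1}
$$
where $V_T(h)$ is her wealth, $S^0_T$ is the bank account and $\kappa$ is a target rate. Let $J(\kappa)$ be the exponential rate of the minimum as $T\to\infty$, and let
$$
\chi(\gamma)=\liminf_{T\to\infty}\frac1T\log\inf_h E\big[(V_T(h)/S^0_T)^\gamma\big],\qquad \gamma<0, \tag{1.2}
$$
be the value of the associated risk-sensitive control problem. For markets driven by a diffusion factor, Nagai [16] proved the duality
$$
J(\kappa)=\inf_{\gamma<0}\{\chi(\gamma)-\gamma\kappa\},\qquad 0<\kappa<\chi'(0-). \tag{1.3}
$$
He used an H-J-B equation of ergodic type to show that $\chi$ is convex and differentiable, and then changed the measure to an ergodic diffusion.

Nagai [17] has described this subject as an extension of the large deviation principle for diffusions to processes with a control. From that point of view there are three basic questions. Does the optimal exponent exist for a general controlled process and a general target? In what sense is it determined by risk-sensitive control? What does the convexity of $\chi$ have to do with it?

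Two features separate these questions from the classical theory of Donsker and Varadhan [10]. First, the best action depends on how much has been earned so far. A minimum over strategies is not additive in the event, and there need not be any rate function. Second, default, the closure of a fund or an irrevocable decision makes the state process reducible, and the controller has a say in which class it enters and when.

In this paper we answer the three questions for fully observed controlled Markov processes and zero-sum games on a general state space, under one compactness condition and one moment condition. The exponent exists (Theorem 2.1). It is not a function of the risk-sensitive values alone, but it is determined by stopped risk-sensitive problems (Theorem 2.2). If the risk-sensitive value is independent of the initial state, then (1.3) holds for every convex target, whether or not $\chi$ is convex or smooth. Convexity of $\chi$ is instead the exact condition for a rate function to exist (Theorem 2.3). Diffusions are treated in Theorem 2.4.

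The proof compares one large horizon $n$ with the limit inferior over all horizons. We double the slow variables, which are time and the accumulated sum, as in Crandall and Lions [7], but we do not double the state. This gives a single affine test function for all states at once, and from it a subeigenfunction of a risk-sensitive operator. The values of this function range over many exponential scales. Lemma 4.1 cuts it off within a bounded factor of its value at the point of contact. It is here that uniform integrability takes the place of ergodicity.

Large deviation control was introduced into continuous-time finance by Pham [18]. The linear Gaussian case of (1.3) is due to Hata, Nagai and Sheu [14], and Puhalskii [20] treats general benchmarks; see also the survey [19]. In these works the factor process is not controlled and the target is a half-line. Shimkin [21] studied extremal large deviations for controlled i.i.d. sequences. Eckstein [11] proved a Laplace principle for the maximal probability over a convex family of Markov kernels, with an irreducibility assumption in the lower bound. For finite models without irreducibility, the risk-sensitive value was characterized by Cavazos-Cadena and Hernández-Hernández [5]; see also [4]. This is the case of a linear functional in Theorem 2.1.

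Without control, reducible chains are known to have nonconvex rate functions [8, 9], and the use of uniformly integrable kernels goes back to Wu [23]. The passage from an ergodic fast variable to an effective Hamilton–Jacobi equation is familiar from singular perturbations [1, 12], and from repeated games with vector payoffs [22]. Theorem 2.3(i) is a result of that kind. Our main results are Theorems 2.1 and 2.2. We know of no earlier version of them, even for Markov decision processes with finitely many states and actions.

## 2. Setting up and main results

Let $E$ be a measurable space, and let $A$ and $B$ be nonempty countable sets. For $a\in A$ and $b\in B$, let $P^{a,b}(x;dx',d\xi)$ be a transition probability from $E$ to $E\times\mathbb R^d$. At step $k$ the controller chooses $a_k$, an opponent who has seen $a_k$ chooses $b_k$, and $(X_{k+1},\xi_{k+1})$ is drawn from $P^{a_k,b_k}(X_k;\cdot)$. The strategies $h$ of the controller and $\tau$ of the opponent are measurable functions of the past. For a nonnegative functional $Z$ of the trajectory started at $X_0=x$, set
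$$
\operatorname{val}_x[Z]=\inf_h\sup_\tau E_x^{h,\tau}[Z],\qquad \bar E_x[Z]=\sup_{h,\tau}E^{h,\tau}_x[Z]. \tag{2.1}
$$
For an event $G$ we write $\operatorname{val}_x(G)=\operatorname{val}_x[\mathbf 1_G]$. When $B$ is a single point, this is risk minimization. When $A$ is a single point, it is maximization of a chance. The general case is robust control.

We assume that there are a measurable function $Q:E\to[1,\infty)$ and a probability measure $\nu$ on $E$ such that
$$
C_K:=\sup_{x,a,b}\frac1{Q(x)}\int Q(x')e^{K|\xi|}P^{a,b}(x;dx',d\xi)<\infty\quad\text{for all }K\ge0, \tag{2.2}
$$
and
$$
\omega(s):=\sup_{\nu(G)\le s}\ \sup_{x,a,b}\frac1{Q(x)}\int_{G\times\mathbb R^d} Q(x')P^{a,b}(x;dx',d\xi)\to0\quad\text{as }s\downarrow0. \tag{2.3}
$$
Condition (2.3) holds with $Q=1$ if $E$ is finite, or if the state has bounded transition densities with respect to $\nu$. In noncompact models $Q$ is a Lyapunov function.

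Put $Y_k=\xi_1+\dots+\xi_k$. Let $Y^n$ be the polygonal path with $Y^n(k/n)=Y_k/n$. We regard it as an element of $\mathcal C=C([0,1];\mathbb R^d)$ with the uniform norm.

**Theorem 2.1.** *Assume (2.2) and (2.3), and let $x\in E$. For every Lipschitz function $F$ on $\mathcal C$, the limit*
$$
\Lambda(F;x)=\lim_{n\to\infty}\frac1n\log\operatorname{val}_x\big[e^{nF(Y^n)}\big] \tag{2.4}
$$
*exists and is finite. For every Lipschitz function $\Phi$ on $\mathcal C$, the limit*
$$
J(\kappa;x)=\lim_{n\to\infty}\frac1n\log\operatorname{val}_x\big(\Phi(Y^n)\le\kappa\big) \tag{2.5}
$$
*exists in $[-\infty,0]$ for all $\kappa$ outside a countable set.*

*If $E$ is Polish, both assertions also hold with $Y^n$ replaced by the empirical measure $\mu_n=\frac1n\sum_{k=1}^n\delta_{X_k}$, for all bounded weakly continuous $F$ and $\Phi$.*

For $d=1$, the choice $\Phi(y)=y(1)$ gives the shortfall probability (1.1). The choice $\Phi(y)=\min_{s\le t}\{y(t)-y(s)\}$ gives the probability of a large drawdown. A function $F$ on $\mathbb R^d$ will be identified with the functional $F(y(1))$. The linear functions give the risk-sensitive value
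$$
\chi(p;x)=\lim_{n\to\infty}\frac1n\log\operatorname{val}_x[e^{p\cdot Y_n}],\qquad p\in\mathbb R^d, \tag{2.6}
$$
whose dynamic programming operator is
$$
T_p\psi(x)=\inf_a\sup_b\int e^{p\cdot\xi}\psi(x')P^{a,b}(x;dx',d\xi). \tag{2.7}
$$

We next describe the limit for terminal functionals in terms of these operators. By Lemma 3.2, $\Lambda$ is the limit as $R\to\infty$ of the same quantity for the increments $\xi_k\mathbf 1_{\{|\xi_k|\le R\}}$. It therefore suffices to consider the case
$$
|\xi|\le R\qquad P^{a,b}(x;\cdot)\text{-a.s. for all }x,a,b. \tag{2.8}
$$
Let $\mathcal L$ be the class of bounded functions $v(t,y,x)$ on $[0,\infty)\times\mathbb R^d\times E$ that are measurable in $x$ and Lipschitz in $(t,y)$, uniformly in $x$.

**Definition 2.1.** A *tilt* is a quadruple $(p,c,\psi,D)$, where $p\in\mathbb R^d$, $c\in\mathbb R$, $D\subset E$ is measurable, $\psi\ge0$ is measurable with $\psi/Q$ bounded, and
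$$
T_p\psi\ge e^c\psi\quad\text{on }D.
$$
A function $v\in\mathcal L$ is a *supersolution* if, for every tilt, every $x$ with $\psi(x)>0$, every $y$ and all $0<r\le t$,
$$
v(t,y,x)\ge\inf_{(s,\zeta,x')}\{v(t-s,y+\zeta,x')-p\cdot\zeta+cs\}. \tag{2.9}
$$
The infimum runs over the triples such that $0\le s\le r$, $|\zeta|\le Rs$, $\psi(x')>0$, and $s=r$ if $x'\in D$.

Inequality (2.9) is the lower bound obtained by changing the measure with $e^{p\cdot\xi}\psi$ until time $r$ or the exit from $D$, whichever comes first. The next theorem says that these bounds, taken together, are sharp.

**Theorem 2.2.** *Assume (2.2), (2.3) and (2.8), and let $F$ be a bounded Lipschitz function on $\mathbb R^d$. Then*
$$
u(t,y,x)=\lim_{n\to\infty}\frac1n\log\operatorname{val}_x\big[e^{nF(y+Y_{\lfloor nt\rfloor}/n)}\big]
$$
*exists, and $u$ is the least of the supersolutions $v$ with $v(0,y,x)\ge F(y)$.*

Theorems 2.1 and 2.2 are proved in Section 6. The limit becomes explicit under the condition
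$$
\chi(p;x)=\chi(p)\quad\text{does not depend on }x. \tag{2.10}
$$
By Corollary 4.1, this condition follows from the irreducibility condition
$$
\text{for all }x\text{ and all }G\text{ with }\nu(G)>0\text{ there is }k\text{ with }\operatorname{val}_x(X_k\in G)>0. \tag{2.11}
$$

**Theorem 2.3.** *Assume (2.2), (2.3) and (2.10).*

(i) *For every Lipschitz function $F$ on $\mathbb R^d$ we have $\Lambda(F;x)=U(1,0)$, where $U$ is the Lipschitz viscosity solution of*
$$
\partial_tU=\chi(DU),\qquad U(0,\cdot)=F. \tag{2.12}
$$

(ii) *Let $\Phi$ be a convex Lipschitz function on $\mathbb R^d$. For every $\kappa$, with at most one exception, the limit (2.5) exists and equals*
$$
J^*(\kappa):=\inf_{p\in\mathbb R^d}\Big\{\chi(p)-\inf_{\Phi(y)\le\kappa}p\cdot y\Big\}. \tag{2.13}
$$
*For every $c>J^*(\kappa)$ there is a stationary strategy $h$, that is, one of the form $a_k=a(X_k)$, such that*
$$
\limsup_{n\to\infty}\frac1n\log\sup_\tau P_x^{h,\tau}\big(\Phi(Y_n/n)\le\kappa\big)\le c\quad\text{for all }x.
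$$

(iii) *Let $\Gamma\subset\mathbb R^d$ be nonempty, compact and convex. Then $\chi$ is convex on $\Gamma$ if and only if there is a function $I:\mathbb R^d\to(-\infty,\infty]$ such that $\Lambda(F;x)=\sup_y\{F(y)-I(y)\}$ for all Lipschitz $F$ with $DF\in\Gamma$ a.e.*

For $d=1$ and $\Phi(y)=y$, formula (2.13) is (1.3). The proof is in Section 7.

We turn to continuous time. Let the state be $(X_t,I_t)\in\mathbb R^m\times\{1,\dots,N\}$, and let the control $h_t$ take values in a compact metric space. With a Brownian motion $W$, let
$$
dX_t=\beta(X_t,I_t,h_t)\,dt+\lambda(X_t,I_t)\,dW_t,\qquad
dY_t=g(X_t,I_t,h_t)\,dt+\varphi(X_t,I_t,h_t)\,dW_t, \tag{2.14}
$$
where $Y_0=0\in\mathbb R^d$. The regime $I_t$ jumps from $i$ to $j$ at rate $q_{ij}(X_t,h_t)\in[0,\bar q]$. To be precise, let $\Pi$ be an independent Poisson random measure of unit intensity on $(0,\infty)\times\{1,\dots,N\}\times(0,\bar q)$. At an atom $(t,j,u)$ the regime moves to $j$ if $u<q_{I_{t-}j}(X_t,h_t)$. Controls are the predictable processes on the canonical space of $(W,\Pi)$.

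We assume that all coefficients are continuous, and Lipschitz in $x$ uniformly in the other variables. We also assume that $\lambda$ and $\varphi$ are bounded, and that for some $c_0,c_1>0$,
$$
\lambda\lambda^*\ge c_0\,\mathrm{Id},\qquad \beta(x,i,h)\cdot x\le-c_0|x|^2+c_1. \tag{2.15}
$$
The rates $q_{ij}$ may vanish in any way.

**Theorem 2.4.** *Under these assumptions, put $Y^T(t)=Y_{tT}/T$. For every initial state and all Lipschitz functions $F$ and $\Phi$ on $\mathcal C$, the limits*
$$
\lim_{T\to\infty}\frac1T\log\inf_hE\big[e^{TF(Y^T)}\big],\qquad \lim_{T\to\infty}\frac1T\log\inf_hP\big(\Phi(Y^T)\le\kappa\big)
$$
*exist, the second for all $\kappa$ outside a countable set. The first equals (2.4) for a discrete-time model satisfying (2.2) and (2.3). If $N=1$, that model satisfies (2.10), and the limits are given by (2.12) and (2.13) for $F$, $\Phi$ and $\kappa$ as in Theorem 2.3.*

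The proof is in Section 8.

**Remark 2.1.** In a market with excess returns $\hat\alpha(x,i)$ and volatility $\sigma(x,i)$, the logarithm of discounted wealth has the form (2.14) with $g=h\cdot\hat\alpha-\frac12|\sigma^*h|^2$ and $\varphi=h^*\sigma$. Theorem 2.4 thus covers (1.1) for any compact set of portfolios, convex or not, and the investor may influence both the factor and the regime. Unbounded leverage, which is allowed in [16], violates (2.2). Also, the stability condition of [16] concerns a modified drift rather than $\beta$. Our hypotheses therefore do not contain those of [16].

**Remark 2.2.** Condition (2.3) cannot be replaced by uniform ergodicity, even without control. Let $E=\{0,1,2,\dots\}$, with $0$ absorbing. From $k\ge1$, move to $k+1$ or to $0$ with equal probabilities, with increment $f(k)\in\{0,1\}$. At $0$ the increment is $0$. Choose $f$ so that its Cesàro means have lower limit $0$ and upper limit $1$. Then $\frac1n\log E_1[e^{Y_n}]$ has lower limit $0$ and upper limit at least $1-\log2$.

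**Example.** Let $E=\{o,0,1,2\}$, with no opponent. The states $0,1,2$ are absorbing, and their increments are Gaussian with mean and variance $(4,25)$, $(1,1)$ and $(7,49)$, respectively. Write $\chi_0,\chi_1,\chi_2$ for the cumulant generating functions, so that $\chi_0=(\chi_1+\chi_2)/2$. At $o$ the increment is $0$, and the controller either moves to $0$ or lets a fair coin choose between $1$ and $2$. Then
$$
\chi(\gamma;o)=\min\{\chi_0,\max(\chi_1,\chi_2)\}(\gamma)=4\gamma+\tfrac{25}2\gamma^2,
$$
which is smooth and strictly convex. For the event $\{Y_n\le0\}$, the right-hand side of (1.3) is $-8/25$. The true exponent is $-1/2$, and it is attained by tossing the coin. If we delete the coin, the exponent changes to $-8/25$, while $\chi(\gamma;x)$ stays the same for all $\gamma$ and all $x$. Thus $J$ cannot be computed from the values (2.6) alone.

## 3. Reduction to bounded increments

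We assume (2.2) and (2.3) in Sections 3–7. Since $A$ and $B$ are countable, $\operatorname{val}_x[Z]$ is given by backward induction whenever $Z$ is bounded and depends on finitely many steps. In particular, it is measurable in $x$.

We shall use the following consequence of successive conditioning. If $f\ge0$ and $\int Q(x')f(x',\xi)P^{a,b}(x;dx',d\xi)\le CQ(x)$ for all $x,a,b$, then
$$
\bar E_x\Big[\prod_{k=1}^nf(X_k,\xi_k)\Big]\le C^nQ(x). \tag{3.1}
$$

**Lemma 3.1.** *Let $\Xi,\Xi'$ be real random variables and $0<\theta<1$. Suppose that $m:=E\exp(|\Xi|+|\Xi'|+|\Xi-\Xi'|/\theta)<\infty$. Then*
$$
|\log Ee^{\Xi}-\log Ee^{\Xi'}|\le2\theta\log m.
$$

*Proof.* Write $\Xi'=(1-\theta)\Xi+\theta(\Xi+(\Xi'-\Xi)/\theta)$. Hölder's inequality gives
$$
\log Ee^{\Xi'}\le(1-\theta)\log Ee^\Xi+\theta\log m.
$$
Also $-\log Ee^\Xi\le\log Ee^{-\Xi}\le\log m$. This proves one of the two inequalities, and the other follows by symmetry. ∎

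Let $Y^{n,R}$ be the path built from the increments $\xi_k\mathbf 1_{\{|\xi_k|\le R\}}$.

**Lemma 3.2.** *For each $L$ there are numbers $\varepsilon_R(L)$, tending to $0$ as $R\to\infty$, such that for all $L$-Lipschitz $F$ on $\mathcal C$ and all $n,x,h,\tau$,*
$$
\frac1n\Big|\log E_x^{h,\tau}\big[e^{nF(Y^n)}\big]-\log E_x^{h,\tau}\big[e^{nF(Y^{n,R})}\big]\Big|\le\varepsilon_R(L)+\frac2n\log Q(x).
$$
*The same bound therefore holds for $\operatorname{val}_x$.*

*Proof.* We may assume that $F(0)=0$. With $\Xi=nF(Y^n)$ and $\Xi'=nF(Y^{n,R})$, the exponential in Lemma 3.1 is at most $\prod_kf(\xi_k)$, where
$$
f(\xi)=\exp\big(2L|\xi|+L\theta^{-1}|\xi|\mathbf 1_{\{|\xi|>R\}}\big)\le e^{2L|\xi|}+e^{-R}e^{(2L+L/\theta+1)|\xi|}.
$$
By (3.1) we may take $\varepsilon_R(L)=\inf_{0<\theta<1}2\theta\log(C_{2L}+e^{-R}C_{2L+L/\theta+1})$. ∎

The images of the kernels $P^{a,b}$ under truncation form a model satisfying (2.2), (2.3) and (2.8). By backward induction, $e^{nF(Y^{n,R})}$ has the same value in this model as in the original one.

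## 4. Risk-sensitive control without irreducibility

In this section and the next, we assume (2.8) unless otherwise stated. The operator $T_p$ is monotone and positively homogeneous. For $f,f'\ge0$ it satisfies
$$
T_p(f+f')(x)\le T_pf(x)+e^{|p|R}\sup_{a,b}\int f'(x')P^{a,b}(x;dx',d\xi). \tag{4.1}
$$
What matters in the following lemma is that $M$ depends on neither $\psi$ nor $x_0$.

**Lemma 4.1.** *For $K,\varepsilon>0$ there is $M=M(K,\varepsilon)$ with the following property. Let $(p,c,\psi,D)$ be a tilt with $|p|,|c|\le K$, and let $\psi(x_0)>0$. Then there is $\ell$ such that*
$$
e^{-M}\frac{\psi(x_0)}{Q(x_0)}\le\ell\le\frac{\psi(x_0)}{Q(x_0)}
$$
*and $(p,\ c-\varepsilon,\ \psi\mathbf 1_{\{\psi\ge\ell Q\}},\ D)$ is a tilt.*

*Proof.* Choose an integer $k\ge2$ such that
$$
e^{KR}\big(\omega(1/k)+C_0/k\big)\le e^{-K}(1-e^{-\varepsilon}),
$$
and put $M=k\log k$ and $\ell_j=k^{-j}\psi(x_0)/Q(x_0)$. The $k$ sets
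$$
G_j=\{\ell_{j+1}Q\le\psi<\ell_jQ\},\qquad 0\le j<k,
$$
are disjoint, so $\nu(G_j)\le1/k$ for some $j$. Take $\ell=\ell_j$ and $\psi'=\psi\mathbf 1_{\{\psi\ge\ell Q\}}$. Then $\psi-\psi'\le\ell Q(\mathbf 1_{G_j}+1/k)$.

If $x\in D$ and $\psi(x)\ge\ell Q(x)$, then (4.1) gives
$$
T_p\psi'(x)\ge e^c\psi(x)-e^{-K}(1-e^{-\varepsilon})\ell Q(x)\ge e^{c-\varepsilon}\psi(x).
$$
At the other points of $D$, $\psi'$ vanishes and there is nothing to prove. ∎

**Lemma 4.2.** *Let $(p,c,\psi,D)$ be a tilt with $\psi(x_0)>0$, let $\varepsilon>0$, and let $G_j$ be measurable sets increasing to $E$. Then there are $j$ and a tilt $(p,c-2\varepsilon,\psi',D)$ such that $\psi'\le1$, $\psi'(x_0)>0$ and $\{\psi'>0\}\subset G_j\cap\{\psi>0\}$.*

*Proof.* We may assume that $\psi\le Q$ and $G_j\subset\{Q\le j\}$. Take $\ell$ from Lemma 4.1, and put $\psi_j=\psi\mathbf 1_{\{\psi\ge\ell Q\}}\mathbf 1_{G_j}$. On $D\cap\{\psi_j>0\}$ we have $Q\le\psi_j/\ell$, so (4.1) gives
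$$
T_p\psi_j\ge\big(e^{c-\varepsilon}-\ell^{-1}e^{|p|R}\omega(\nu(G_j^c))\big)\psi_j
$$
there. Take $j$ large and $\psi'=\psi_j/j$. ∎

We deduce a formula of Collatz–Wielandt type. The device of taking maxima and minima of iterates, used in its proof, is standard in nonlinear Perron–Frobenius theory; cf. [13].

**Proposition 4.1.** *The limit (2.6) exists, and*
$$
\chi(p;x)=\sup\{c:\ (p,c,\psi,E)\text{ is a tilt for some }\psi\text{ with }\psi(x)>0\}. \tag{4.2}
$$
*If $c>\sup_x\chi(p;x)$, there are a stationary strategy $h$ and a constant $C$ such that $\sup_\tau E_x^{h,\tau}[e^{p\cdot Y_n}]\le Ce^{cn}Q(x)$ for all $n$ and $x$.*

*Proof.* Let $c_*(x)$ be the supremum in (4.2), and note that $\operatorname{val}_x[e^{p\cdot Y_n}]=T_p^n1(x)$. If $c<c_*(x)$, Lemma 4.2 provides a tilt $(p,c,\psi,E)$ with $\psi\le1$ and $\psi(x)>0$. Then $T_p^n1(x)\ge e^{cn}\psi(x)$, so the lower limit in (2.6) is at least $c_*(x)$.

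Now let $c-\varepsilon>c_*(x)$ with $\varepsilon>0$. Put
$$
\psi=\max_{0\le k\le n}e^{-ck}T_p^kQ,\qquad D=\{\psi>Q\}.
$$
On $D$ the maximum is attained at some $k\ge1$, so $(p,c,\psi,D)$ is a tilt. Apply Lemma 4.1 with $x_0=x$. If $\psi(x)>e^MQ(x)$, then $\ell>1$ and the truncated function vanishes outside $D$. It is then a tilt on all of $E$ with constant $c-\varepsilon$, which is impossible. Hence
$$
T_p^nQ(x)\le e^{M+cn}Q(x)\quad\text{for all }n, \tag{4.3}
$$
where $M$ depends only on $p$, $c$ and $\varepsilon$. As $Q\ge1$, this proves the first assertion.

For the second, choose $c'$ strictly between $\sup_x\chi(p;x)$ and $c$. By (4.3), applied with a constant smaller than $c'$, there is $l\ge1$ with $T_p^lQ\le e^{c'l}Q$ on $E$. The function
$$
\phi=\min_{0\le k<l}e^{-c'k}T_p^kQ
$$
then satisfies $T_p\phi\le e^{c'}\phi$, $\phi\le Q$ and $\inf\phi>0$. Let $a(x)$ be the first action in $A$ for which $\sup_b\int e^{p\cdot\xi}\phi(x')P^{a,b}(x;dx',d\xi)\le e^c\phi(x)$. Iterating this inequality gives the claim with $C=1/\inf\phi$. ∎

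**Corollary 4.1.** *Without assuming (2.8), the limit (2.6) exists, and (2.11) implies (2.10).*

*Proof.* By Lemma 3.2 it suffices to treat the truncated models. Let $c<\chi(p;x)$, and take a tilt $(p,c,\psi,E)$ with $\psi\le1$ and $\psi(x)>0$. Since $T_p\psi(x)>0$ and $\omega(0)=0$, we have $\nu(\psi>\varepsilon)>0$ for some $\varepsilon>0$. Given $x'$, condition (2.11) provides $k$ with $T_p^k\psi(x')>0$. Then $T_p^{k+n}1(x')\ge e^{cn}T_p^k\psi(x')$, and so $\chi(p;x')\ge c$. ∎

## 5. Comparison of value functions

In this section $(u_n)$ is a sequence in $\mathcal L$, with a common bound and a common Lipschitz constant, such that
$$
e^{nu_n(t,y,x)}=\inf_a\sup_b\int e^{nu_n(t-1/n,\;y+\xi/n,\;x')}P^{a,b}(x;dx',d\xi),\qquad t=\tfrac1n,\tfrac2n,\dots \tag{5.1}
$$

**Proposition 5.1.** *The function $\underline u=\liminf_nu_n$ is a supersolution.*

*Proof.* Clearly $\underline u\in\mathcal L$. Fix a tilt and $t,y,x,r$ as in Definition 2.1, and let $\Theta$ be the infimum in (2.9) for $v=\underline u$. It is finite.

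Fix $\varepsilon>0$. Let $G_j$ be the set of $x'$ such that
$$
u_n(\cdot,\cdot,x')\ge\underline u(\cdot,\cdot,x')-\varepsilon\quad\text{on }[0,t]\times\{y':|y'-y|\le Rr\}\text{ for all }n\ge j.
$$
These sets are measurable, and they increase to $E$ by Dini's theorem. Take $j$ and $\psi'$ from Lemma 4.2 with $x_0=x$. Put $c'=c-2\varepsilon$, $t_n=\lfloor nt\rfloor/n$ and $k_n=\lfloor nr\rfloor$.

We claim that, for large $n$,
$$
e^{nu_n(t_n-k/n,\;y+\zeta,\;x')}\ge\psi'(x')\exp\{n(\Theta-2\varepsilon-2\varepsilon r)+np\cdot\zeta-c'k\} \tag{5.2}
$$
whenever $0\le k\le k_n$, $|\zeta|\le Rk/n$ and $x'\in E$. We argue by backward induction on $k$, and may assume that $\psi'(x')>0$.

Suppose first that $k=k_n$ or $x'\notin D$. Then $(s,\zeta,x')$ is allowed in (2.9), with $s=r$ in the first case and $s=k/n$ in the second. Since $x'\in G_j$,
$$
u_n(t_n-k/n,y+\zeta,x')\ge\Theta+p\cdot\zeta-ck/n-\varepsilon-O(1/n),
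$$
uniformly in $k$, $\zeta$ and $x'$. This implies (5.2), because $\psi'\le1$ and $k/n\le r$.

If $k<k_n$ and $x'\in D$, insert (5.2) for $k+1$ into (5.1) and use $T_p\psi'(x')\ge e^{c'}\psi'(x')$. This gives (5.2) for $k$, and the claim is proved.

Taking $k=0$ and $x'=x$, we obtain $\underline u(t,y,x)\ge\Theta-2\varepsilon(1+r)$. Let $\varepsilon\downarrow0$. ∎

The following proposition is the main step.

**Proposition 5.2.** *Let $v$ be a supersolution, and put*
$$
\Delta_n(t)=\sup_{y,x}\Big\{u_n(t,y,x)-v(t,y,x)-\frac1n\log Q(x)\Big\}.
$$
*If $\limsup_n\Delta_n(0)\le0$, then $\limsup_n\Delta_n(t)\le0$ for every $t\ge0$.*

*Proof.* Write $z=(t,y)$, and let $L$ be a common Lipschitz constant in $z$ for $v$ and all $u_n$. Fix $\eta\in(0,1)$ and set
$$
K=2L+3,\qquad R_1=\sqrt{1+R^2},\qquad r=\frac{\eta^2}{4R_1^2},\qquad\delta=\frac{\eta^3}{(64R_1)^2}.
$$
Note that $\eta r/4\ge4\delta$. Take $M=M(K+1,\eta/4)$ from Lemma 4.1, and let
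$$
n\ge\max\{M/\delta,\ 16R_1^2/\eta^2\}. \tag{5.3}
$$

*Step 1: doubling the slow variables.* Put $\tilde u=u_n-\frac1n\log Q$ and $Z_n=\{0,\frac1n,\frac2n,\dots\}\times\mathbb R^d$. For $z\in Z_n$, $z'=(t',y')\in[0,\infty)\times\mathbb R^d$ and $x\in E$, define
$$
\Psi(z,z',x)=\tilde u(z,x)-v(z',x)-\frac{|z-z'|^2}{2\eta}-\eta t'.
$$
This function is bounded above. Choose a point $(z_0,z_0',x_0)$ at which it is within $\delta$ of its supremum, with $z_0=(t_0,y_0)$ and $z_0'=(t_0',y_0')$. Put
$$
\pi=(c,p)=(z_0-z_0')/\eta\in\mathbb R\times\mathbb R^d.
$$
Comparison with the point $(z_0,z_0,x_0)$ gives $|\pi|^2/2\le(L+1)|\pi|+1$. Hence $|\pi|\le K$.

We shall show that
$$
t_0\le(K+1)\eta. \tag{5.4}
$$
Suppose not. Then $t_0>\eta$ and $t_0'>\eta\ge r$.

For $\sigma\in Z_n-z_0$, put $f(\sigma,x)=\tilde u(z_0+\sigma,x)-\tilde u(z_0,x_0)-\pi\cdot\sigma$, and define
$$
\bar w(x)=\max_\sigma\Big\{f(\sigma,x)-\frac{|\sigma|^2}\eta\Big\},\qquad
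w(x)=\max_\sigma\Big\{f(\sigma,x)-\frac{2|\sigma|^2}\eta\Big\}.
$$
The maxima are attained. Both functions are measurable and bounded above. Moreover $w\le\bar w$ and $w(x_0)\ge0$.

Let $0\le s\le r$, $|\zeta|\le Rs$ and $\sigma'=(-s,\zeta)$. Expand the inequality
$$
\Psi(z_0+\sigma,z_0'+\sigma',x)\le\Psi(z_0,z_0',x_0)+\delta,
$$
use $|\sigma-\sigma'|^2\le2|\sigma|^2+2|\sigma'|^2$, and maximize over $\sigma$. We get
$$
v(z_0'+\sigma',x)-v(z_0',x_0)\ge\bar w(x)+\pi\cdot\sigma'-\frac{|\sigma'|^2}\eta+\eta s-\delta.
$$
Here $\pi\cdot\sigma'=p\cdot\zeta-cs$ and $|\sigma'|^2/\eta\le R_1^2s^2/\eta\le\eta s/4$. Thus, for every $x\in E$,
$$
v(t_0'-s,y_0'+\zeta,x)-p\cdot\zeta+\Big(c-\frac\eta2\Big)s\ \ge\ v(z_0',x_0)+\bar w(x)+\frac{\eta s}4-\delta. \tag{5.5}
$$

*Step 2: construction of a tilt.* Put
$$
\psi=Qe^{nw},\qquad D=\{\bar w-w\le4\delta\}.
$$
Let $x\in D$, and let $\sigma$ attain the maximum defining $w(x)$. Then $|\sigma|^2/\eta\le\bar w(x)-w(x)\le4\delta$, so
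$$
|\sigma|\le\frac{\eta^2}{32R_1}<t_0.
$$
The time component of $z_0+\sigma$ is therefore positive, and (5.1) applies at $(z_0+\sigma,x)$.

Put $\hat\xi=(-1,\xi)$, where $|\xi|\le R$. The definition of $w$ gives an upper bound for $f(\sigma+\hat\xi/n,x')$ and the exact value of $f(\sigma,x)$. Subtracting, we find
$$
n\big\{u_n(z_0+\sigma+\hat\xi/n,x')-u_n(z_0+\sigma,x)\big\}
\le\log\frac{\psi(x')}{\psi(x)}+p\cdot\xi-c+\frac{4R_1|\sigma|}\eta+\frac{2R_1^2}{\eta n}.
$$
Each of the last two terms is at most $\eta/8$. By (5.1), $1\le e^{-c+\eta/4}\,T_p\psi(x)/\psi(x)$. Hence $(p,c-\eta/4,\psi,D)$ is a tilt.

Lemma 4.1 now provides a tilt $(p,c-\eta/2,\psi',D)$ such that $\psi'(x_0)>0$ and, by (5.3),
$$
w(x)\ge w(x_0)-M/n\ge-\delta\quad\text{whenever }\psi'(x)>0. \tag{5.6}
$$

*Step 3: the contradiction.* Apply (2.9) to $v$ at $(z_0',x_0)$ with this last tilt, and let $(s,\zeta,x)$ be any triple allowed there.

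- If $x\in D$, then $s=r$, so $\bar w(x)+\eta s/4\ge w(x)+4\delta$.
- If $x\notin D$, the same inequality holds by the definition of $D$.

By (5.6), the right-hand side of (5.5) is in both cases at least $v(z_0',x_0)+2\delta$. This contradicts (2.9), and (5.4) is proved.

It follows from (5.4) that
$$
\sup\Psi\le\tilde u(z_0,x_0)-v(z_0',x_0)+\delta\le\Delta_n(0)+2Lt_0+L|z_0-z_0'|+\delta\le\Delta_n(0)+C\eta,
$$
where $C$ depends only on $L$. Taking $z=z'$ in $\Psi$, we conclude that
$$
\Delta_n(t)\le\Delta_n(0)+(C+t)\eta+2L/n
$$
for all $t\ge0$ and all $n$ satisfying (5.3). Let $n\to\infty$ and then $\eta\downarrow0$. ∎

## 6. Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.2.* Put
$$
u_n(k/n,y,x)=\frac1n\log\operatorname{val}_x[e^{nF(y+Y_k/n)}],
$$
and interpolate linearly in $t$. By (2.8) and backward induction, this sequence satisfies the assumptions of Section 5. By Proposition 5.1, $\underline u$ is a supersolution, and it equals $F$ at $t=0$.

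If $v$ is any supersolution with $v(0,\cdot,\cdot)\ge F$, then $\Delta_n(0)\le0$. Proposition 5.2 gives $\limsup_nu_n\le v$ pointwise. The choice $v=\underline u$ proves convergence, and the general $v$ proves minimality. ∎

*Proof of Theorem 2.1.* We first prove (2.4) under (2.8). Fix an integer $l$ and a bounded Lipschitz function $F_0$ on $(\mathbb R^d)^l$, and put $n_l=\lfloor n/l\rfloor$.

For $1\le i\le l$ and $y=(y_1,\dots,y_l)$, consider a game started at $x$ that consists of a first block of $k$ steps, followed by $l-i$ blocks of $n_l$ steps. The sums of the increments over these blocks, divided by $n$, are added to $y_i,y_{i+1},\dots,y_l$, respectively. The payoff is $e^{nF_0}$ at the resulting point. Let $u_n^i(k/n,y,x)$ be $\frac1n\log$ of the value, and interpolate linearly in time.

Changing $k$ by one changes each block sum by at most $2R$. Hence, for fixed $i$, the sequence $(u_n^i)$ satisfies the assumptions of Section 5 for the model whose increment is $\xi$ placed in the $i$th component of $(\mathbb R^d)^l$. Also
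$$
u_n^l(0,\cdot,\cdot)=F_0,\qquad u_n^i(0,\cdot,\cdot)=u_n^{i+1}(n_l/n,\cdot,\cdot)\quad(i<l).
$$

Define $\Delta_n^i$ as in Proposition 5.2, using the supersolution $v=\liminf_nu_n^i$. Then
$$
\Delta_n^l(0)\le0,\qquad \Delta_n^i(0)\le\Delta_n^{i+1}(1/l)+O(1/n)\quad(i<l).
$$
By Proposition 5.2 and backward induction on $i$, we have $\limsup_n\Delta_n^1(1/l)\le0$. Therefore $u_n^1(n_l/n,0,x)$ converges for every $x$.

Let $F$ be $L$-Lipschitz on $\mathcal C$. For $\max_i|y_i|\le R$, let $F_0(y)$ be the value of $F$ at the polygon that starts at $0$ and has increment $y_i$ on $[(i-1)/l,i/l]$. Extend $F_0$ to a bounded Lipschitz function. Its value at the normalized block sums differs from $F(Y^n)$ by at most $LR(2/l+l/n)$. The upper and lower limits in (2.4) thus differ by at most $4LR/l$, and $l$ is arbitrary.

Lemma 3.2 removes (2.8). With the subscript $R$ referring to the truncated model, it also gives
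$$
|\Lambda(F;x)-\Lambda_R(F;x)|\le\varepsilon_R(L)\quad\text{for all }x. \tag{6.1}
$$

We turn to the empirical measure. Call $F'$ a cylinder function if $F'(\mu)$ is a Lipschitz function of finitely many integrals $\int f_j\,d\mu$ with $f_j\in C_b(E)$. For such $F'$ the limit exists, by the result just proved for the model with increments $(f_j(X_k))_j$.

Choose compact sets $K_j\subset E$ with $e^{j^2}\omega(\nu(K_j^c))\le1$. By (3.1) with $f=\exp(j^2\mathbf 1_{K_j^c})$,
$$
P_x^{h,\tau}\big(\mu_n(K_j^c)>1/j\big)\le e^{-jn}(C_0+1)^nQ(x).
$$
The set $\mathcal K_i=\{\mu:\mu(K_j^c)\le1/j\text{ for all }j\ge i\}$ is compact, and
$$
P_x^{h,\tau}(\mu_n\notin\mathcal K_i)\le2e^{-in}(C_0+1)^nQ(x).
$$

Let $F$ be continuous with $|F|\le L$, let $0<\theta<1$, and take $i\ge2L/\theta+\log(C_0+1)$. By the Stone–Weierstrass theorem there is a cylinder function $F'$ with $|F'|\le L$ everywhere and $|F-F'|\le\theta$ on $\mathcal K_i$. Lemma 3.1 gives
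$$
\frac1n\Big|\log\operatorname{val}_x[e^{nF(\mu_n)}]-\log\operatorname{val}_x[e^{nF'(\mu_n)}]\Big|\le\frac{2\theta}n\log\big\{e^{2Ln}(e^n+2Q(x))\big\}.
$$
The right-hand side tends to $2\theta(2L+1)$. Since $\theta$ is arbitrary, the limit exists for $F$.

It remains to prove (2.5). The argument is the same for $Y^n$ and $\mu_n$. Let $\underline J$ and $\overline J$ be the lower and upper limits in (2.5). For $\kappa<\kappa'$ and $F_j=-j(\Phi-\kappa)^+$, we have
$$
\mathbf 1_{\{\Phi\le\kappa\}}\le e^{nF_j}\le\mathbf 1_{\{\Phi\le\kappa'\}}+e^{-nj(\kappa'-\kappa)}. \tag{6.2}
$$
Hence
$$
\overline J(\kappa)\le\Lambda(F_j;x)\le\max\{\underline J(\kappa'),-j(\kappa'-\kappa)\}.
$$
Letting $j\to\infty$ gives $\overline J(\kappa)\le\underline J(\kappa')$. The two limits therefore agree wherever the monotone function $\underline J$ is right-continuous, and this excludes only countably many points. ∎

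## 7. Proof of Theorem 2.3

We write $U^H$ for the Lipschitz viscosity solution of $\partial_tU=H(DU)$ with $U(0,\cdot)=F$. The facts (A1)–(A3) about this equation are stated in the Appendix.

**Lemma 7.1.** *Assume (2.8), and put $H_-(p)=\inf_x\chi(p;x)$ and $H_+(p)=\sup_x\chi(p;x)$. For every Lipschitz function $F$ on $\mathbb R^d$,*
$$
U^{H_-}(1,0)\le\Lambda(F;x)\le U^{H_+}(1,0).
$$

*Proof.* The functions $H_\pm$ are $R$-Lipschitz and vanish at $0$. By (2.8) and (A2), all three quantities depend only on the values of $F$ on $\{|y|\le R\}$. So we may assume that $F$ is bounded. Then $U^{H_\pm}$ are bounded too. Let $u$ be as in Theorem 2.2, and put $u_*=\inf_xu$.

By (4.2) and (2.9) with $D=E$, for all $p$ and $0<r\le t$,
$$
u_*(t,y)\ge\inf_{|\zeta|\le Rr}\{u_*(t-r,y+\zeta)-p\cdot\zeta\}+rH_-(p).
$$
Suppose that a $C^1$ function $\phi$ touches $u_*$ from below at $(t,y)$, where $t>0$. Take $p=D\phi(t,y)$ and let $r\downarrow0$. We obtain $\partial_t\phi\ge H_-(D\phi)$ at that point. Thus $u_*$ is a Lipschitz viscosity supersolution, and $u_*\ge U^{H_-}$ by (A1).

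For the upper bound it suffices, by Theorem 2.2, to check (2.9) for $v(t,y,x)=U^{H_+}(t,y)$. Take a tilt with $\psi(x)>0$. If $\psi(x')>0$ for some $x'\notin D$, then (2.9) holds by the choice $(0,0,x')$.

Otherwise $(p,c,\psi,E)$ is a tilt, and so $c\le H_+(p)$ by (4.2). Put
$$
\Theta=\inf_{|\zeta|\le Rr}\{U^{H_+}(t-r,y+\zeta)-p\cdot\zeta\}.
$$
The affine function $(t',y')\mapsto\Theta+p\cdot(y'-y)+(t'-t+r)H_+(p)$ solves the equation. At time $t-r$ it lies below $U^{H_+}$ on $\{|y'-y|\le Rr\}$. By (A2),
$$
U^{H_+}(t,y)\ge\Theta+rH_+(p)\ge\Theta+cr,
$$
which is (2.9). ∎

*Proof of* (i). The functions $p\mapsto\frac1n\log E_x^{h,\tau}[e^{p\cdot Y_n}]$ are convex. By (3.1), they are bounded on every ball, uniformly in $n$, $h$ and $\tau$. Hence $\chi$ is locally Lipschitz.

Let $F$ be $L$-Lipschitz. By (6.1) and (2.10), the functions $H_\pm$ of the truncated model differ from $\chi$ by at most $\varepsilon_R(L)$ on $\{|p|\le L\}$. Lemma 7.1, (A1) and (6.1) give
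$$
|\Lambda(F;x)-U^\chi(1,0)|\le2\varepsilon_R(L).
$$
Let $R\to\infty$. ∎

*Proof of* (ii). Put $S_\kappa=\{\Phi\le\kappa\}$. By Chebyshev's inequality, $\overline J(\kappa)\le J^*(\kappa)$.

The function $J^*$ is nondecreasing and nonpositive. On the interval where $S_\kappa$ is nonempty, $\inf_{S_\kappa}p\cdot y$ is convex in $\kappa$, so $J^*$ is concave. Put $\kappa_*=\inf\{\kappa:J^*(\kappa)>-\infty\}$. For $\kappa<\kappa_*$, the upper bound already proves the formula. On $(\kappa_*,\infty)$, the function $J^*$ is finite and continuous.

Let $\kappa_*<\kappa'<\kappa$ and $F_j=-j\operatorname{dist}(\cdot,S_{\kappa'})$. This function is concave and vanishes on $S_{\kappa'}$. By (i) and (A3),
$$
\Lambda(F_j;x)=\inf_p\Big\{\chi(p)+\sup_y\big(F_j(y)-p\cdot y\big)\Big\}\ge J^*(\kappa').
$$
As $\Phi$ is Lipschitz, the complement of $S_\kappa$ is at distance at least some $\rho>0$ from $S_{\kappa'}$. Hence $e^{nF_j}\le\mathbf 1_{S_\kappa}+e^{-nj\rho}$. Letting $j\to\infty$ gives $\underline J(\kappa)\ge J^*(\kappa')$. Now let $\kappa'\uparrow\kappa$.

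Finally, let $c>J^*(\kappa)$. We may assume that $S_\kappa$ is nonempty. Choose $p$ and $\varepsilon>0$ such that $\chi(p)+3\varepsilon-\inf_{S_\kappa}p\cdot y\le c$, and then $R$ such that $\varepsilon_R(|p|)<\varepsilon$. Apply Proposition 4.1 to the truncated model with the constant $\chi(p)+2\varepsilon$. By Lemma 3.2, the resulting stationary strategy satisfies
$$
\limsup_{n\to\infty}\frac1n\log\sup_\tau E_x^{h,\tau}[e^{p\cdot Y_n}]\le\chi(p)+3\varepsilon
$$
in the original model. Chebyshev's inequality completes the proof. ∎

*Proof of* (iii). If $I$ exists, the linear functions $F$ give $\chi(p)=\sup_y\{p\cdot y-I(y)\}$ on $\Gamma$. This is convex.

Conversely, let $\chi$ be convex on $\Gamma$, with Lipschitz constant $L'$ there. Then
$$
H(p)=\min_{p'\in\Gamma}\{\chi(p')+L'|p-p'|\}
$$
is convex and equals $\chi$ on $\Gamma$. The condition $DF\in\Gamma$ a.e. is equivalent to
$$
F(y)-F(y')\le\max_{p\in\Gamma}p\cdot(y-y')\quad\text{for all }y,y'.
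$$
By comparison with its translates, $U^\chi(t,\cdot)$ has the same property. The spatial gradient of any test function touching $U^\chi$ therefore lies in $\Gamma$. Hence $U^\chi=U^H$, and (A3) gives the assertion with $I$ the Legendre transform of $H$. ∎

## 8. Proof of Theorem 2.4

Let $\mathcal A$ be the set of controls on $[0,1]$, with the topology of convergence in $dt\otimes P$-measure. It is a separable metric space. For $a\in\mathcal A$, let $P^a((x,i);\cdot)$ be the law of $((X_1,I_1),Y_1)$. Our discrete-time model has $E=\mathbb R^m\times\{1,\dots,N\}$, a countable dense set $A\subset\mathcal A$ of actions, and no opponent. Let $\nu$ be the product of the standard Gaussian measure and the uniform measure on the regimes. Put
$$
\rho_k=\sup_{k-1\le t\le k}|Y_t-Y_{k-1}|.
$$

We use two consequences of Aronson's estimates [2] for the driftless diffusion $d\tilde X=\lambda(\tilde X,i)\,dW$. At each positive time it has a bounded transition density. When it is killed on leaving a ball, its transition density is strictly positive inside the ball.

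**Lemma 8.1.** *For small $\delta>0$, conditions (2.2) and (2.3) hold with $Q=e^{\delta|x|^2/2}$, uniformly over $a\in\mathcal A$. Condition (2.2) remains true with $\rho_1$ in place of $|\xi|$. If $N=1$, condition (2.11) holds as well.*

*Proof.* By (2.15) and Itô's formula, on $[0,1]$ we have
$$
d(e^{c_0t}|X_t|^2)\le(-c_0|X_t|^2+C)\,dt+dM_t,\qquad d\langle M\rangle_t\le C|X_t|^2dt,
$$
where $M$ is a continuous local martingale. For small $\delta$, the exponential supermartingale of $\delta M$ therefore gives
$$
E\exp\Big\{\delta e^{c_0}|X_1|^2+\frac{\delta c_0}2\int_0^1|X_t|^2dt\Big\}\le Ce^{\delta|x|^2}.
$$
Moreover,
$$
\rho_1\le C\int_0^1(1+|X_t|)\,dt+\sup_{t\le1}\Big|\int_0^t\varphi\,dW\Big|.
$$
The last term has exponential moments of all orders, bounded uniformly in $x$ and $a$. Hölder's inequality, with exponents $2e^{c_0}$, $2$ and the remaining conjugate exponent, now yields
$$
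E\big[Q(X_1)e^{K\rho_1}\mathbf 1_G(X_1,I_1)\big]\le C(K)\,Q(x)^{e^{-c_0}}P\big((X_1,I_1)\in G\big)^{1/2}. \tag{8.1}
$$
This proves the assertions about (2.2). Since $Q(x)^{e^{-c_0}-1}\to0$ as $|x|\to\infty$, it also reduces (2.3) to the following statement: $P((X_1,I_1)\in G)\to0$ as $\nu(G)\to0$, uniformly in $a$ and in $x$ from a bounded set.

Let $G'$ be the projection of $G$ on $\mathbb R^m$, let $O$ be a large open ball, and let $0<\varepsilon<1$. Outside an event of probability at most $N\bar q\varepsilon$, the measure $\Pi$ has no atom in $[1-\varepsilon,1]$. If in addition $X$ stays in $O$, then on this interval it agrees with the solution of an equation having a frozen regime and the bounded drift $\beta(X_t,I_t,a_t)\mathbf 1_O(X_t)$.

By (2.15), Girsanov's theorem removes this drift. The density and its inverse have second moments bounded in terms of $O$. The Cauchy–Schwarz inequality and the bound on the driftless density give
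$$
P(X_1\in G')\le P(X\text{ leaves }O\text{ by time }1)+N\bar q\varepsilon+C(O,\varepsilon)\,|G'\cap O|^{1/2}.
$$
The first term is small for large $O$, uniformly, by the linear growth of the coefficients. Choosing $O$, then $\varepsilon$, and then $\nu(G)$ proves (2.3).

If $N=1$ and $\nu(G)>0$, choose $O\ni x$ with $|G\cap O|>0$. Make the same change of measure on $[0,1]$. It bounds $P(X_1\in G)$ from below by a positive constant times the square of the probability that $\tilde X$ stays in $O$ and ends in $G$. This bound is positive and independent of $a$, which proves (2.11). ∎

**Lemma 8.2.** *If $Z\ge0$ is a bounded continuous function of $(Y_1,\dots,Y_n)$, then the infimum of $E[Z]$ over all controls equals $\operatorname{val}_{(x,i)}[Z]$.*

*Proof.* Every strategy of the discrete-time model defines a control. So the infimum is at most the value.

For the converse, let $x_k\to x$ and $a^k\to a$ in $\mathcal A$. Mark the corresponding processes by $k$, and let $\vartheta_k$ be the first time at which $I^k\ne I$. By Gronwall's inequality, $(X^k,Y^k)-(X,Y)$ tends to $0$ in $L^2$, uniformly on $[0,\vartheta_k\wedge1]$. Hence
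$$
P(\vartheta_k\le1)\le E\int_0^{\vartheta_k\wedge1}\sum_j\big|q_{I_tj}(X_t^k,a^k_t)-q_{I_tj}(X_t,a_t)\big|\,dt\to0.
$$
Thus $P^a((x,i);\cdot)$ is weakly continuous in $(x,a)$.

The integral of a bounded upper semicontinuous function against this kernel is then upper semicontinuous in $(x,a)$, jointly with any further variables of the function. Its infimum over $A$ equals its infimum over $\mathcal A$, and is again upper semicontinuous. Backward induction therefore produces the same functions with $\mathcal A$ as with $A$.

Given the noise up to an integer time $k$, any control acts on $[k,k+1]$ as an element of $\mathcal A$ driven by fresh noise; cf. [6]. Successive conditioning shows that $E[Z]\ge\operatorname{val}_{(x,i)}[Z]$ for every control. ∎

We can now finish the proof. Let $F$ be $L$-Lipschitz on $\mathcal C$ with $F(0)=0$. Put $n=\lceil T\rceil$, and let $\hat Y^n$ be the polygon with $\hat Y^n(k/n)=Y_k/n$.

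By Lemma 8.1 and successive conditioning, $e^{nF(\hat Y^n)}$ is uniformly integrable over all controls, for fixed $n$. Lemma 8.2 therefore extends to this functional. By Theorem 2.1,
$$
\frac1n\log\inf_hE\big[e^{nF(\hat Y^n)}\big]\to\Lambda(F;(x,i)).
$$

With an absolute constant $C$, we have $\|TY^T-n\hat Y^n\|\le C\max_{k\le n}\rho_k$. Also $\|\hat Y^n\|\le\max_{k\le n}\rho_k$. Consequently, for every $R$,
$$
|TF(Y^T)-nF(\hat Y^n)|\le(C+2)L\Big(R+\sum_{k\le n}\rho_k\mathbf 1_{\{\rho_k>R\}}\Big).
$$
Each of $|TF(Y^T)|$ and $|nF(\hat Y^n)|$ is at most $L\sum_{k\le n}\rho_k$. We may thus repeat the proof of Lemma 3.2 with $\rho_k$ in place of $|\xi_k|$. It shows that
$$
\frac1T\Big|\log E\big[e^{TF(Y^T)}\big]-\log E\big[e^{nF(\hat Y^n)}\big]\Big|\to0
$$
uniformly over all controls. This proves that the first limit in Theorem 2.4 exists and equals $\Lambda(F;(x,i))$. The assertion about probabilities follows from (6.2), as before.

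If $N=1$, Lemma 8.1 and Corollary 4.1 give (2.10), so Theorem 2.3(i) applies. The derivation of (2.13) used only Theorem 2.3(i) and Chebyshev's inequality, and it is unchanged in continuous time. ∎

## Appendix

Let $H:\mathbb R^d\to\mathbb R$ be continuous, and let $F$ be $L$-Lipschitz. We have used the following known facts about the problem $\partial_tU=H(DU)$, $U(0,\cdot)=F$.

**(A1)** ([7, 15]) There is a unique Lipschitz viscosity solution $U^H$, and it is $L$-Lipschitz in $y$. A Lipschitz viscosity supersolution that dominates a Lipschitz viscosity subsolution at time $0$ dominates it at all times. In particular, for continuous $H'$,
$$
|U^H(t,y)-U^{H'}(t,y)|\le t\sup_{|p|\le L}|H(p)-H'(p)|.
$$

**(A2)** ([7, 15]) Let $H$ be $R$-Lipschitz, and let $U$ and $U'$ be Lipschitz viscosity solutions. If $U(t-r,\cdot)\le U'(t-r,\cdot)$ on $\{y':|y'-y|\le Rr\}$, then $U(t,y)\le U'(t,y)$.

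**(A3)** (Hopf's formulas, [3]) If $F$ is concave, then
$$
U^H(1,0)=\inf_p\Big\{H(p)+\sup_y\big(F(y)-p\cdot y\big)\Big\}.
$$
If $H$ is convex, with Legendre transform $H^*$, then
$$
U^H(1,0)=\sup_y\{F(y)-H^*(y)\}.
$$
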